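# Exact Rates for Distributed Compression of a Gaussian Sum under Weak and Very Strong Correlation

Claude

*Autonomous unpublished manuscript*

*Abstract*—This paper considers the Gaussian Körner–Marton problem, in which separate encoders observe jointly Gaussian sources and a decoder reproduces their sum, of variance $\sigma^2$, within mean squared error $D$. The central case is the difference of two sources with correlation $\rho>0$, where the known bounds leave a gap of up to one bit. We derive outer bounds from Gaussian side information supplied by a genie. The correlation is classified as weak, strong, and very strong. Under weak correlation, Berger–Tung coding achieves the entire rate region at all sufficiently small distortions. For the difference of two equal-variance sources, it achieves the minimum sum rate at every distortion when $\rho\le 2/13$, and on an explicit range of distortions for every $\rho<1/2$. In the limit of very strong correlation, the rate region for $L$ sources is exactly the nested lattice region $\sum_i e^{-2R_i}\le D/\sigma^2$ whenever $D<\sigma^2/(5L^2)$. For the strong correlations in between, the lattice sum rate is optimal to within $\log_2(1+D/\sigma^2)+2^{-\lfloor 2\rho/(1-\rho)\rfloor}$ bits.

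*Index Terms*—Distributed Source Coding, Körner–Marton Problem, Nested Lattice Codes, Berger–Tung Region, Genie-Aided Outer Bounds

## I. INTRODUCTION

A fusion center often needs only a function of what its sensors observe. Körner and Marton [2] showed that, for the parity of two binary sources, a common linear code can outperform random binning. The quadratic Gaussian counterpart is the basic lossy problem of this kind, and its rate region is open.

Quantization followed by binning, i.e., the Berger–Tung (BT) scheme [3], is optimal for the sum of two positively correlated sources, by a reduction to the CEO problem [4], [5]. For their difference, reference [6] showed that nested lattice codes can do far better. Reference [7] refined the lattice scheme and derived outer bounds. These place the scheme of [6] within one bit of the rate region for the difference, and the BT scheme within one bit of the sum rate when the two weights differ by more than a factor of two. Reference [8] bounded the sum-rate gap by 1.18 bits over all weights, and proved tightness for sufficiently unequal weights at large distortion. To our knowledge, the sum rate for the difference of two positively correlated sources of equal variance was not known at any nontrivial distortion. Nor was it known whether the extra bit spent by lattice codes is necessary.

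Modulo sums of lattice points also underlie many relaying strategies [9], [10]. One example is the scheme of Tian and Yener [1] for the interference channel with an out-of-band relay. There, the relay forwards the modulo sum of two codewords. Each destination learns one operand through the interference channel and uses it to extract the other.

A similar step appears inside our converse. If the decoder can reproduce $X_1+X_2$, then a genie that supplies $X_2$ lets it reproduce $X_1$ from the first message. That message is generated from $X_1$ alone, so *any* Gaussian side information of the same quality works equally well. We are thus free to choose the side information that gives the best bound. The choice depends on the correlation.

- For **weak** correlation, the sum itself is good enough side information. The decoder then effectively learns both sources, and the BT scheme is optimal (Theorems 1 and 2).
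- For **very strong** correlation, we choose side information that is uncorrelated with the sum but tilted by the encoders' own quantization noise. This yields the lattice region exactly (Theorem 3).
- For **strong** correlation, we apply a sequence of genies, each of which halves the part of the gap that depends on $\rho$ (Theorem 4).

The achievable schemes are those of [3] and [6], and our contribution is the converses. Conditioning on a Gaussian variable that makes the sources independent is taken from [5], [11]. Comparing error covariances in the semidefinite order follows [12]. Proposition 1 collects tools of this kind, and we do not claim it as new.

Section II gives the model and the known achievable regions. Section III develops the outer bounding tools. Section IV treats the three regimes and states what remains open. Section V is the conclusion.

## II. SYSTEM MODEL

### A. Distributed compression of a Gaussian sum

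The source $X=(X_1,\dots,X_L)$ is $\mathcal N(0,\Sigma_0)$ with $\Sigma_0\succ0$, and is i.i.d. over time. Encoder $i$ maps $X_i^n$ to one of $e^{nR_i}$ indices. The decoder reproduces

$$Z=s^TX,\qquad s=(1,\dots,1)^T,\qquad \sigma^2=s^T\Sigma_0s .$$

Any linear function with nonzero coefficients takes this form after the sources are scaled.

A rate tuple is achievable at distortion $D\in(0,\sigma^2)$ if, for every $\delta>0$, some code has rates at most $R_i+\delta$ and mean squared error at most $D+\delta$. We denote the rate region by $\mathcal R(D)$ and the minimum sum rate by $R_{sum}(D)$. Logarithms are natural, and $[y]$ is the diagonal matrix with diagonal $y$.

The *symmetric pair* has $L=2$, unit variances and $E[X_1X_2]=-\rho$, with $0<\rho<1$. Here $Z$ is the difference of two sources with correlation $\rho$, and $\sigma^2=2(1-\rho)$.

### B. Known achievable regions

If $X$ is observed in Gaussian noise of covariance $Q$, the minimum mean squared error for $Z$ is

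$$d(Q)=s^T(\Sigma_0^{-1}+Q^{-1})^{-1}s=\min_w\left\{(s-w)^T\Sigma_0(s-w)+w^TQw\right\}. \tag{1}$$

Hence $d$ is nondecreasing, and $d(\mu Q)\le\mu\, d(Q)$ for $\mu\ge1$.

*The BT region* [3]. For $L=2$ and $y_1,y_2>0$, let

$$r_{12}(y)=\frac12\log\frac{\det(\Sigma_0+[y])}{y_1y_2},\qquad r_1(y)=r_{12}(y)-\frac12\log\Big(1+\frac{\Sigma_{0,22}}{y_2}\Big),$$

and define $r_2$ symmetrically. If $d([y])\le D$, every pair with $R_1\ge r_1(y)$, $R_2\ge r_2(y)$ and $R_1+R_2\ge r_{12}(y)$ is achievable. Let $\mathcal R_{BT}(D)$ be the closure of the set of these pairs.

*The lattice region* [6]. Each encoder quantizes its source and reduces the result modulo a common coarse lattice. The decoder adds the received points modulo that lattice. For any $L$, this achieves every tuple with

$$\sum_{i=1}^L e^{-2R_i}\le D/\sigma^2 . \tag{2}$$

## III. OUTER BOUNDS FROM GAUSSIAN SIDE INFORMATION

Call $M=(M_1,\dots,M_L)$ a *description* if each $M_i$ is generated from $X_i^n$ using independent private randomness, $I(X_i^n;M_i)\le nR_i$, and $Z^n$ can be estimated from $M$ with mean squared error at most $D$. Every code is a description.

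We append to each $M_i$ a copy of $X_i^n$ in independent Gaussian noise of very large variance. This raises $R_i$ by an arbitrarily small amount. It suffices to prove our converses for such descriptions and then pass to the limit in the rates and the distortion.

For $0\prec\Sigma\preceq\Sigma_0$, a genie supplies the memoryless observation

$$Y_\Sigma=(\Sigma^{-1}-\Sigma_0^{-1})^{1/2}X+N,$$

where $N$ is independent standard Gaussian noise. Then $\mathrm{Cov}(X|Y_\Sigma)=\Sigma$. Let $E(\Sigma)$ be the time-averaged covariance of $X_t-E[X_t|M,Y_\Sigma^n]$, and define

$$F(\Sigma)=\frac1n I(X^n;M|Y_\Sigma^n),\qquad Q(\Sigma)=\big(E(\Sigma)^{-1}-\Sigma^{-1}\big)^{-1}.$$

Thus $Q(\Sigma)$ is the noise covariance of a Gaussian test channel that would leave the same error as $M$. It is finite because of the appended copies, and positive definite because $F$ is finite.

Let $f_i(v)$ and $q_i(v)$ be the same quantities for the single pair $(X_i,M_i)$, when the side information leaves $X_i$ with variance $v$.

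*Proposition 1:* Let $0\prec\Sigma'\preceq\Sigma\preceq\Sigma_0$.

(a) $Q(\Sigma')\preceq Q(\Sigma)$ and $d(Q(\Sigma))\le D$.

(b) $F(\Sigma)-F(\Sigma')\ge\dfrac12\log\dfrac{\det(\Sigma+Q(\Sigma))}{\det(\Sigma'+Q(\Sigma))}$.

(c) If the principal submatrix $\Sigma_A$ is diagonal, then $Q(\Sigma)_A\preceq\mathrm{diag}(q_i(\Sigma_{ii}))_{i\in A}$. If $\Sigma$ is diagonal, equality holds and $F(\Sigma)=\sum_if_i(\Sigma_{ii})$.

(d) $q_i$ is nondecreasing, $f_i(v)\ge\frac12\log(1+v/q_i(v))$, and
$$f_i(v)-f_i(u)=\int_u^v\frac{dt}{2(t+q_i(t))}.$$

(e) $F(\Sigma)\le\sum_if_i(\Sigma_{ii})$ and $f_i(v)\le R_i$.

*Proof:* See Appendix A. ∎

*Remark 1:* Parts (a) and (c) together resemble the decoding step of [1]. For $L=2$, they give $d(\mathrm{diag}(q_1(v),q_2(a)))\le D$ whenever $\mathrm{diag}(v,a)\preceq\Sigma_0$. As $a\to0$, the genie reveals $X_2$, and $v$ can approach $\mathrm{Var}(X_1|X_2)$. So at small $D$, any side information better than $X_2$ makes $q_1$ small, whatever binning encoder 1 uses.

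The next bound compares an arbitrary description with independent Gaussian test channels.

*Proposition 2:* Let $aI\preceq\Sigma\preceq\Sigma_0$ with $a>0$. Set

$$x_i=q_i(a),\qquad \kappa_i=f_i(a)-\tfrac12\log(a+x_i),\qquad G=Q(\Sigma)-[x].$$

Then $G\succeq0$, and

$$F(\Sigma)\ge\frac12\log\det(\Sigma+[x])+\sum_i\kappa_i-\frac{\mathrm{tr}\,G}{2a}, \tag{3}$$

$$\kappa_i\ge-\frac12\log x_i,\qquad f_i(v)\le\kappa_i+\frac12\log(v+x_i)\quad\text{for }v\ge a. \tag{4}$$

*Proof:* Parts (a) and (c) give $Q(\Sigma)\succeq Q(aI)=[x]$ and $F(aI)=\sum_if_i(a)$. Apply (b) with $\Sigma'=aI$, together with

$$\det(\Sigma+[x]+G)\ge\det(\Sigma+[x]),\qquad \det(aI+[x]+G)\le e^{\mathrm{tr}\,G/a}\det(aI+[x]).$$

This yields (3). Both statements in (4) follow from (d). ∎

Two of the three regimes are handled in the same way. We show that $\mathrm{tr}\,G$ is at most a constant times the distortion that the test channels $[x]$ leave unused. At small $D$, that unused distortion is worth more rate than the penalty in (3).

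## IV. OPTIMAL RATES IN THE THREE CORRELATION REGIMES

### A. Weak correlation: $\sigma^2>\min_i\mathrm{Var}(X_i)$

*Theorem 1:* Let $L=2$ and $\sigma^2>\min\{\mathrm{Var}(X_1),\mathrm{Var}(X_2)\}$. There is $D_0>0$, depending only on $\Sigma_0$, such that

$$\mathcal R(D)=\mathcal R_{BT}(D)\quad\text{for all }D<D_0 .$$

The hypothesis covers the symmetric pair with $\rho<1/2$. For unit-variance sources of any correlation, it also covers all weights that differ by more than a factor of two.

*Proof:* *1) The genie.* Assume without loss of generality that $\sigma^2>\mathrm{Var}(X_2)$. Then

$$\mathrm{Var}(X_1|Z)=\frac{\det\Sigma_0}{\sigma^2}<\frac{\det\Sigma_0}{\mathrm{Var}(X_2)}=\mathrm{Var}(X_1|X_2).$$

Let $Y$ be $Z$ plus Gaussian noise of variance $\nu>0$, and let $\Sigma'=\mathrm{Cov}(X|Y)$. Choose $\nu$ so small that $v=\Sigma'_{11}<\mathrm{Var}(X_1|X_2)$. Then $\Sigma_0-\mathrm{diag}(v,0)\succ0$, so we can fix $a>0$ with

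$$aI\preceq\Sigma',\qquad \mathrm{diag}(v,a)\preceq\Sigma_0 .$$

Let $\lambda$ be the least eigenvalue of $\Sigma_0$ and $\varrho$ the correlation coefficient of the sources. Put

$$C=\frac1\nu+\frac{68}a,\qquad D_0=\min\Big\{\frac\lambda4,\ \frac{1-\varrho^2}{2C}\Big\}.$$

Take $x,\kappa,G$ from Proposition 2 with $\Sigma=\Sigma'$, and let $\eta=D-d([x])\ge0$.

*2) The matrix $G$ is small.* Suppose $Q\succeq[x]$ and $d(Q)\le D$, and let $w$ attain the minimum in (1) for $Q$. Then $\|w-s\|^2\le D/\lambda\le1/4$, so $\frac12\le w_i\le\frac32$. Using the same $w$ in (1) for $[x]$ gives

$$w^T(Q-[x])w\le\eta. \tag{5}$$

Apply (5) to $Q(\mathrm{diag}(v,a))=\mathrm{diag}(q_1(v),x_2)$. This gives $q_1(v)\le x_1+4\eta$, and hence $G_{11}\le4\eta$ by Proposition 1(c).

Next apply (5) to $Q(\Sigma')$, which gives $w^TGw\le\eta$. Since $w_2e_2=w-w_1e_1$, the triangle inequality for the seminorm defined by $G$ yields $w_2\sqrt{G_{22}}\le4\sqrt\eta$. Therefore $\mathrm{tr}\,G\le68\eta$.

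*3) Rate bounds.* The decoder can estimate $Y$ with error at most $D+\nu$, so

$$F(\Sigma_0)-F(\Sigma')=\frac1nI(Y^n;M)\ge\frac12\log\frac{\sigma^2+\nu}{D+\nu}\ge\frac12\log\frac{\sigma^2+\nu}{d([x])+\nu}-\frac\eta{2\nu}.$$

Let $U$ be $X$ plus Gaussian noise of covariance $[x]$. Computing $I(Y;U)$ in two ways gives

$$\frac{\sigma^2+\nu}{d([x])+\nu}=\frac{\det(\Sigma_0+[x])}{\det(\Sigma'+[x])}.$$

Adding (3), we obtain

$$F(\Sigma_0)\ge\frac12\log\det(\Sigma_0+[x])+\kappa_1+\kappa_2-\frac{C\eta}2 .$$

By Proposition 1(e), $R_1+R_2\ge F(\Sigma_0)$ and $R_1\ge F(\Sigma_0)-f_2(\Sigma_{0,22})$, and similarly for $R_2$. With (4), these become

$$R_i\ge r_i(x)-\frac{C\eta}2,\qquad R_1+R_2\ge r_{12}(x)-\frac{C\eta}2. \tag{6}$$

*4) Removing the penalty.* Let $y=\mu x$ with $1\le\mu\le D/d([x])$. Then $d([y])\le D$. The minimizer in (1) again has $w_i\ge\frac12$, so $y_i\le4D\le\Sigma_{0,ii}$.

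Write $r_1(y)=\frac12\log(1+V(y_2)/y_1)$, where

$$V(t)=\Sigma_{0,11}-\frac{\Sigma_{0,12}^2}{\Sigma_{0,22}+t}.$$

Since $V$ is concave and $V\le\Sigma_{0,11}$,

$$\frac{d\,r_1}{d\log\mu}=-\frac{V(y_2)-y_2V'(y_2)}{2(V(y_2)+y_1)}\le-\frac{V(0)}{4\Sigma_{0,11}}=-\frac{1-\varrho^2}4 .$$

The same bound holds for $r_2$. It also holds for $r_{12}$, because $r_{12}-r_1$ decreases in $\mu$.

At $\mu=D/d([x])$ we have $\log\mu\ge\eta/D$. Each of the three functions has therefore dropped by at least $(1-\varrho^2)\eta/(4D)\ge C\eta/2$. By (6), $(R_1,R_2)$ satisfies the BT constraints for this $y$. ∎

*Relation to the modulo-sum scheme:* In this regime the sum is better side information for $X_1$ than $X_2$ is. Having recovered the sum, the decoder can resolve both messages, so a scheme that aims to deliver only the sum saves nothing.

For the symmetric pair, the sum rate can be determined on a much larger, explicit range. Define

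$$q=\frac{(1-\rho)D}{\sigma^2-D},$$

so that $d(qI)=D$.

*Theorem 2:* For the symmetric pair with $\rho<1/2$, if

$$(13\rho-2)\,q<2(1-2\rho)(1+\rho), \tag{7}$$

then

$$R_{sum}(D)=\frac12\log\frac{(1+q)^2-\rho^2}{q^2}. \tag{8}$$

Condition (7) holds for **all** $D$ when $\rho\le2/13$. It holds for $D<\frac47\sigma^2$ when $\rho=\frac14$, and for $D<\frac4{11}\sigma^2$ when $\rho=\frac13$.

*Proof:* The BT scheme with $y=(q,q)$ achieves (8).

For the converse, we first symmetrize. Use the given description on one block, and the same description with the encoders exchanged on a second block. The sum rate and the distortion do not change. Now $f_1=f_2$ and $q_1=q_2$. Moreover, $Q(\Sigma)$ is invariant under exchanging the coordinates whenever $\Sigma$ is.

An invariant matrix has eigenvectors $(1,1)$ and $(1,-1)$, and we mark the eigenvalues by $+$ and $-$. Those of $\Sigma_0$ are $1-\rho$ and $1+\rho$. The constraint $d(Q(\Sigma_0))\le D$ reads $Q_+(\Sigma_0)\le q$. By Proposition 1(a),

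$$s^TQ(\Sigma)s\le2q\quad\text{for all }\Sigma\preceq\Sigma_0. \tag{9}$$

Let $a=1-2\rho$, and let $\Sigma'$ be the invariant matrix with eigenvalues $a$ and $1+\rho$. Its diagonal entries are $v=1-\rho/2$. We have $aI\preceq\Sigma'\preceq\Sigma_0$. We also have $\mathrm{diag}(v,a)\preceq\Sigma_0$, because $(1-v)(1-a)=\rho^2$.

Put $x=q_1(a)$. By (9) and Proposition 1(c), $x\le q$ and $q_1(v)\le2q-x$. Write $x=q-u$ and $Q'=Q(\Sigma')$. Then $Q'_+\ge x$ and

$$\tfrac12(Q'_++Q'_-)=Q'_{11}\le q_1(v)\le2q-x,$$

so that $Q'_-\le q+3u$.

Apply Proposition 1(b) from $\Sigma_0$ to $\Sigma'$ and from $\Sigma'$ to $aI$. Then bound $F(aI)$ using (c) and (d). This gives

$$R_1+R_2\ge\frac12\log\frac{1-\rho+q}{a+q}+\frac12\log\frac{1+\rho+q+3u}{a+q+3u}+\log\frac{a+q-u}{q-u}.$$

At $u=0$ the right side equals (8). For $0\le u<q$, its derivative in $u$ is

$$\frac{a}{(q-u)(a+q-u)}-\frac{9\rho/2}{(a+q+3u)(1+\rho+q+3u)}\ \ge\ \frac1{a+q}\Big(\frac aq-\frac{9\rho/2}{1+\rho+q}\Big).$$

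The last expression is nonnegative by (7). ∎

### B. Very strong correlation

We now allow any number of sources. We measure the strength of the correlation by the spectral norm

$$\varepsilon=\|\sigma^2\Sigma_0^{-1}-ss^T\| .$$

A small $\varepsilon$ means that the sources contain large components that cancel in the sum. For the symmetric pair, $\varepsilon=2(1-\rho)/(1+\rho)$.

*Theorem 3:* For each $L\ge2$ there are constants $\varepsilon_L,c_L>0$ such that, if $\varepsilon\le\varepsilon_L$ and $D<\sigma^2/(5L^2)$, every achievable tuple satisfies

$$\sum_{i=1}^Le^{-2R_i}\le(1+c_L\sqrt\varepsilon)\,\frac D{\sigma^2}.$$

Consequently, for fixed $D/\sigma^2<1/(5L^2)$, the rate region converges to the lattice region (2) as $\varepsilon\to0$, and

$$R_{sum}(D)\to\frac L2\log\frac{L\sigma^2}D .$$

*Proof:* Scale the sources so that $\sigma^2=1$. Let $\Delta=D/(1-D)$, so that $\Delta\le1/(5L^2-1)$. Constants in $O(\cdot)$ depend only on $L$.

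*1) A linear form of the distortion constraint.* Let $w$ attain the minimum in (1) for $Q(\Sigma_0)$. Write $s-w=\gamma s+y$ with $y^T\Sigma_0s=0$. By Proposition 1(a),

$$w^TQ(\Sigma)w+\gamma^2+y^T\Sigma_0y\le D\quad\text{for all }\Sigma\preceq\Sigma_0 .$$

The matrix $H=\Sigma_0^{-1}-ss^T$ is positive semidefinite, because $s^T\Sigma_0s=1$, and it has norm $\varepsilon$. The vector $z=\Sigma_0y$ satisfies $s^Tz=0$, so $y=Hz$ and

$$\|y\|^2\le\varepsilon\, z^THz=\varepsilon\, y^T\Sigma_0y\le\varepsilon D .$$

Since $|\gamma|\le\sqrt D<1/4$, the vector $\tilde w=w/(1-\gamma)$ equals $s+O(\sqrt\varepsilon)$. It satisfies

$$\tilde w^TQ(\Sigma)\tilde w\le\frac{D-\gamma^2}{(1-\gamma)^2}\le\Delta ,$$

where the last inequality is equivalent to $(\gamma-D)^2\ge0$.

Replace each $X_i$ by $\tilde w_iX_i$. This changes neither the messages nor the rates. For the rescaled sources,

$$s^TQ(\Sigma)s\le\Delta\quad\text{for all }\Sigma\preceq\Sigma_0, \tag{10}$$

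and $\Sigma_0^{-1}\preceq ss^T+\varepsilon_1I$ with $\varepsilon_1=O(\sqrt\varepsilon)$. Set $\tau=1-2L\varepsilon_1$, and choose $\varepsilon_L$ so that $\tau\ge39/40$. Then

$$\Sigma\succ0,\quad s^T\Sigma s\le\tau,\quad\mathrm{tr}\,\Sigma\le2L\quad\Longrightarrow\quad\Sigma\preceq\Sigma_0, \tag{11}$$

because $\|\Sigma^{1/2}\Sigma_0^{-1}\Sigma^{1/2}\|\le s^T\Sigma s+\varepsilon_1\mathrm{tr}\,\Sigma\le1$.

*2) Diagonal genies.* Let

$$a=\frac3{5L},\qquad v=a+\frac38,\qquad x_i=q_i(a),\qquad \eta=\Delta-\sum_ix_i .$$

Condition (11) applies to $aI$, and also to $aI$ with one diagonal entry raised to $v$. So (10) and Proposition 1(c) give

$$\eta\ge0,\qquad q_j(v)\le x_j+\eta\quad\text{for every }j. \tag{12}$$

*3) The tilted genie.* We bound $R_L$, and the other rates are treated in the same way. Use the coordinates $(X_1,\dots,X_{L-1},\,s^TX)$, a change of basis with determinant one. In these coordinates, define $\Sigma$ as

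$$\begin{pmatrix}vI&-\bar x\\-\bar x^T&\tau\end{pmatrix},\qquad\bar x=(x_1,\dots,x_{L-1})^T .$$

In the same coordinates, $[x]$ has off-diagonal block $+\bar x$. The two off-diagonal blocks cancel, so

$$\det(\Sigma+[x])=(\tau+\Delta-\eta)\prod_{j<L}(v+x_j). \tag{13}$$

By the Schur complement test, $\Sigma\succeq aI$ if $(v-a)(\tau-La)\ge\sum_{j<L}(a+x_j)^2$. The left side is at least $(3/8)^2>0.14$. The right side is at most $(L-1)a^2+2a\Delta+\Delta^2<0.13$. Furthermore, in the original coordinates,

$$\mathrm{tr}\,\Sigma\le2(L-1)v+\tau+2\Delta\le2L .$$

So $\Sigma\preceq\Sigma_0$ by (11), and Proposition 2 applies.

*4) The matrix $G$ is small.* The leading $(L-1)\times(L-1)$ block of $\Sigma$ is $vI$. By Proposition 1(c) and (12), the same block of $G$ is at most $\eta I$. By (10), $s^TGs\le\eta$. With $u=s-e_L$,

$$G_{LL}\le2s^TGs+2u^TGu\le2L\eta .$$

Hence $\mathrm{tr}\,G\le(3L-1)\eta$.

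*5) Rate bounds.* Proposition 1(e) gives $R_L\ge F(\Sigma)-\sum_{j<L}f_j(v)$. Insert (3), (4) and (13). The terms $\kappa_j$ and $\log(v+x_j)$ with $j<L$ cancel, which leaves

$$R_L\ge\frac12\log\frac{\tau+\Delta-\eta}{x_L}-\frac{C\eta}2,\qquad C=\frac{3L-1}a=5L^2-\frac{5L}3 .$$

Summing the corresponding bounds over all encoders gives

$$\sum_ie^{-2R_i}\le\frac{\Delta-\eta}{\tau+\Delta-\eta}\,e^{C\eta}. \tag{14}$$

For $0\le\eta<\Delta$, the logarithmic derivative of the right side in $\eta$ is at most

$$C-\frac1\Delta+\frac1{\tau+\Delta}\le-\frac{5L}3+1+\frac{40}{39}<0 .$$

So the right side of (14) is at most $\Delta/(\tau+\Delta)\le D/\tau$. Since $\tau=1-O(\sqrt\varepsilon)$, the claimed bound follows. The convergence follows from this bound and the achievability of (2). ∎

*Relation to the modulo-sum scheme:* Step 3 hands the decoder the other $L-1$ operands, in quantized form, and leaves it to extract the last one. The tilt $-\bar x$ makes these operands uncorrelated with the quantized sum. The genie therefore reveals nothing that a lattice decoder could use to reduce $R_L$.

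*Remark 2:* As $\varepsilon\to0$, the cut-set bound gives only $R_i\ge\frac12\log(\sigma^2/D)$. Theorem 3 shows that the further $\frac L2\log_2L$ bits spent by lattice codes are necessary. For $L=2$, this is the one bit left open in [7].

### C. Strong correlation

It remains to treat the symmetric pair at a fixed $\rho\ge1/2$. The following bound holds at every distortion.

*Theorem 4:* For the symmetric pair, let $k=\lfloor2\rho/(1-\rho)\rfloor$. For all $0<D<\sigma^2$,

$$R_{sum}(D)\ge\log\frac{\sigma^2}D+(1-2^{-k})\log\frac{2\sigma^2}{\sigma^2+D}.$$

Hence the lattice sum rate $\log(2\sigma^2/D)$ is within $\log_2(1+D/\sigma^2)+2^{-k}$ bits of the optimum.

*Proof:* Symmetrize as in Theorem 2 and write $f=f_1=f_2$. We omit time indices and divide all information terms by $n$. Put

$$b=\frac{\sigma^2}4,\qquad r=\frac12\log\frac{\sigma^2}D,\qquad W=\frac{X_1-X_2}2 .$$

Then $W$ is independent of $Z$ and has variance $1-b$. For $0<t\le1-b$, let $Y_t$ be a noisy Gaussian observation of $W$ with $\mathrm{Var}(W|Y_t)=t$. We have

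$$\mathrm{Var}(X_i|Y_t)=t+b,\qquad\mathrm{Var}(X_i|Y_t,Z)=t .$$

Define $\omega(t)=I(X;M_2|M_1,Y_t,Z)$. It is nondecreasing in $t$, since $Y_t$ degrades as $t$ grows and the genie's noise is independent of $(X,M)$. Proposition 1(e) and the chain rule give

$$2f(t+b)\ge I(X;M|Y_t)=I(Z;M|Y_t)+f(t)+\omega(t). \tag{15}$$

Since $Z$ is independent of $Y_t$ and is reproduced within distortion $D$, we also have $I(Z;M|Y_t)\ge r$.

At $t=b$, the two sources are independent given $Y_b$, so (15) holds with equality. They remain independent given $(M,Y_b)$. The entropy power inequality, in the form

$$h(A+B)\ge\tfrac12\big(h(A)+h(B)\big)+\tfrac12\log2$$

per dimension for independent $A,B$ [13], then gives $I(Z;M|Y_b)\le f(2b)$. It follows that

$$f(2b)\ge r,\qquad\omega(b)\ge f(2b)-f(b).$$

By (9) with $\Sigma=2bI$, we have $q_1(2b)\le q$. Proposition 1(d) therefore gives, for all $t\ge b$,

$$\omega(t)\ge\frac12\log\frac{2b+q}{b+q}=\frac12\log\frac{2\sigma^2}{\sigma^2+D}=:\omega_0 .$$

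Substituting in (15),

$$f(t+b)\ge\tfrac12\big(f(t)+r+\omega_0\big),\qquad b\le t\le1-b .$$

Start from $f(2b)\ge r$ and iterate $k$ times, which is allowed because $(k+2)b\le1$. This gives

$$f((k+2)b)\ge r+(1-2^{-k})\,\omega_0 .$$

Finally, $R_1+R_2\ge2f((k+2)b)$ by Proposition 1(e). ∎

### D. Discussion

For the symmetric pair, the table shows the excess of $R_{sum}(D)$ over $\log_2(\sigma^2/D)$, in bits, as $D\to0$.

| Correlation | Lower bound | Achievable | Scheme |
|---|---|---|---|
| $\rho<1/2$ | $\frac12\log_2\frac{1+\rho}{1-\rho}$ | the same | BT |
| $\rho=0.6$ | $0.875$ | $1$ | either |
| $\rho=0.8$ | $1-2^{-8}$ | $1$ | lattice |
| $\rho=0.9$ | $1-2^{-18}$ | $1$ | lattice |

Each of the two classical schemes thus has a regime in which it is optimal. At small distortion, no structured code improves on random binning when $\rho<1/2$. As $\rho\to1$, no code improves on the plain modulo-lattice scheme.

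The problem is not closed for all parameters. Theorem 3 is exact only in the limit $\varepsilon\to0$. At a fixed $\rho\ge1/2$, we obtain the gap of Theorem 4 but not the exact sum rate. We have no exact result at large distortion beyond the range of Theorem 2, and we do not claim that our distortion thresholds are the best possible. For unequal weights, Theorem 1 applies only under its variance condition.

## V. CONCLUSION

We have derived outer bounds for distributed compression of a Gaussian sum by using Gaussian side information as a converse tool. Under weak correlation, the bounds give the exact rate region at small distortion. They also give the exact sum rate of the symmetric pair at every distortion when $\rho\le2/13$. In the limit of very strong correlation, they give the exact rate region for any number of sources when $D<\sigma^2/(5L^2)$. In between, the high-resolution gap of the lattice scheme for the symmetric pair is exponentially small in $1/(1-\rho)$.

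## APPENDIX A
## PROOF OF PROPOSITION 1

Write $Y=Y_\Sigma$, $E=E(\Sigma)$ and $B=Q(\Sigma)^{-1}=E^{-1}-\Sigma^{-1}$. Let $J=\Sigma'^{-1}-\Sigma^{-1}$. The observation $Y_{\Sigma'}$ is statistically equivalent to the pair $(Y,Y^+)$, where $Y^+=J^{1/2}X+N^+$ and $N^+$ is fresh standard Gaussian noise.

*Part (a).* Correct the estimate $E[X_t|M,Y^n]$ linearly using $Y_t^+$, with the Kalman gain for prior covariance $E$ at every $t$. The resulting time-averaged error covariance is $(E^{-1}+J)^{-1}$. Hence $E(\Sigma')^{-1}\succeq E^{-1}+J$, which is equivalent to $Q(\Sigma')\preceq Q(\Sigma)$. Also,

$$d(Q(\Sigma))\le d(Q(\Sigma_0))=s^TE(\Sigma_0)s\le D .$$

*Part (b).* By the chain rule and the Markov chain $M-X^n-(Y^n,Y^{+n})$,

$$n\big(F(\Sigma)-F(\Sigma')\big)=I(X^n;Y^{+n}|Y^n)-I(X^n;Y^{+n}|M,Y^n).$$

The first term equals $\frac n2\log\det(I+\Sigma J)$. By the Gaussian maximum entropy bound and the concavity of $\log\det$, the second is at most $\frac n2\log\det(I+EJ)$. Finally,

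$$\frac{\det(I+\Sigma J)}{\det(I+EJ)}=\frac{\det\Sigma\,\det(\Sigma^{-1}+B)}{\det\Sigma'\,\det(\Sigma'^{-1}+B)}=\frac{\det(\Sigma+B^{-1})}{\det(\Sigma'+B^{-1})}.$$

*Part (c).* The variable $E[X_i|Y]$ is a sufficient statistic of $Y$ for $X_i$, and $M_i$ depends on $(X,Y)$ only through $X_i^n$. So the information and the error of the pair $(X_i,M_i)$ given $Y$ depend only on $\Sigma_{ii}$.

If $\Sigma_A$ is diagonal, the pairs $(X_i^n,M_i)$, $i\in A$, are independent given $Y^n$. The error covariance of $X_A$ given $(M_A,Y^n)$ then has inverse $\Sigma_A^{-1}+B_A$, where $B_A=\mathrm{diag}(1/q_i(\Sigma_{ii}))_{i\in A}$. When $A=\{1,\dots,L\}$, this proves the equality statements.

For general $A$, the remaining sources equal a linear function of $(X_A,Y)$ plus Gaussian noise independent of $(X_A,Y,M_A)$. So the error covariance of the whole vector $X$ given $(M_A,Y^n)$ has inverse $\Sigma^{-1}+(B_A\oplus0)$. Using all of $M$ can only reduce the error. Thus $B\succeq B_A\oplus0$, which is equivalent to $(B^{-1})_A\preceq B_A^{-1}$.

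*Part (d).* Monotonicity is part (a) for a single source. Let $m=vq_i(v)/(v+q_i(v))$ be the error in estimating $X_i$. The maximum entropy bound gives $f_i(v)\ge\frac12\log(v/m)$, which is the stated inequality.

The I-MMSE relation [14] states that the derivative of $I(X;\sqrt\theta X+N)$ in $\theta$ is half the minimum mean squared error. Applying it with and without conditioning on $M_i$ gives $df_i/d(1/v)=-(v-m)/2$. Equivalently,

$$f_i'(v)=\frac1{2(v+q_i(v))}.$$

*Part (e).* Given $X_i^n$, the message $M_i$ is independent of the other sources, the other messages and $Y^n$. The chain rule therefore gives

$$I(X^n;M|Y^n)\le\sum_iI(X_i^n;M_i|Y^n),\qquad I(X_i^n;M_i|Y^n)\le I(X_i^n;M_i)\le nR_i. \qquad ∎$$
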